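# The TNN braid limit theorem by counting sign changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that an infinite reduced product of Chevalley generators in the loop group of $GL_n$ is unchanged by an infinite sequence of braid moves. We give a short proof that uses no minors and no combinatorics of the weak order. It rests on the fact that a nonnegative bidiagonal matrix cannot increase the number of sign changes of a vector. We also deduce their unique factorization theorem for the limit semigroup.

## 1. Statements and background

Fix $n\ge2$. Let $U$ be the group of real upper unitriangular matrices $X=(x_{k,l})_{k,l\in\mathbb Z}$ with $x_{k+n,l+n}=x_{k,l}$. Limits and inequalities are entrywise. Each entry of a product or inverse is a polynomial in finitely many entries, so both operations are continuous. Call $X$ *entire* if $\sum_l|x_{k,l}|t^l<\infty$ for all $k$ and all $t>0$.

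For $i\in\mathbb Z/n\mathbb Z$, the *Chevalley generator* $e_i(a)\in U$ has the entry $a$ in the positions $(k,k+1)$ with $k\equiv i$, and zeros elsewhere off the diagonal. Its inverse is $e_i(-a)$. The quantity $|X|=\sum_{k=0}^{n-1}x_{k,k+1}$ is additive under multiplication. The bound

$$0\le x_{k,l}\le \frac{|X|^{l-k}}{(l-k)!}\qquad(l\ge k)\tag{1}$$

holds for $e_i(a)$ with $a\ge0$. It is preserved by products, by the binomial theorem, and also by limits.

Hence, for any word $\mathbf i=i_1i_2\cdots$ and any positive parameters with $\sum a_m<\infty$, the partial products $Y_m=e_{i_1}(a_1)\cdots e_{i_m}(a_m)$ increase to an entire matrix $Y=e_{\mathbf i}(\mathbf a)$. We call $Y$ a *full product* if every letter occurs infinitely often in $\mathbf i$.

An infinite word is *reduced* if all its prefixes are reduced words in the affine symmetric group $\langle s_i : i\in\mathbb Z/n\mathbb Z\rangle$. Any $n-1$ of the $s_i$ generate a finite group, so products along infinite reduced words are full.

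*Braid moves* act on products through the identities

$$e_i(a)e_j(b)=e_j(b)e_i(a)\qquad(j\ne i,\,i\pm1),$$

$$e_i(a)e_j(b)e_i(c)=e_j\!\left(\tfrac{bc}{a+c}\right)e_i(a+c)\,e_j\!\left(\tfrac{ab}{a+c}\right)\qquad(j=i\pm1,\ n\ge3).$$

A *braid limit* $\mathbf i\to\mathbf j$ is a sequence of words that starts at $\mathbf i$ and converges letter by letter to $\mathbf j$, each word arising from the previous one by finitely many braid moves. If $\mathbf i$ is reduced, so is $\mathbf j$. Carry the parameters $\mathbf a$ through the moves, and let $R_{\mathbf i}^{\mathbf j}(\mathbf a)$ be the sequence of their eventual values. It is summable because the moves preserve the sum of the parameters. The appendix recalls why $R_{\mathbf i}^{\mathbf j}$ is well defined.

The following is the central result of [LP2], whose arXiv numbering we use.

**Theorem A (TNN braid limit theorem; [LP2, Theorem 5.5]).** *Let $\mathbf i\to\mathbf j$ be a braid limit of infinite reduced words. Then*
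$$e_{\mathbf i}(\mathbf a)=e_{\mathbf j}\big(R_{\mathbf i}^{\mathbf j}(\mathbf a)\big)$$
*for every positive summable sequence $\mathbf a$.*

### Previous proofs

Lam and Pylyavskyy give two proofs.

1. The first [LP2, §7] iterates the Aissen–Schoenberg–Whitney factorization of [LP1]. Limits of ratios of minors and Plücker relations show that the iteration exhausts an infinite product. This yields a unique factorization theorem, and Theorem A follows.

2. The second [LP2, §8] uses a totally positive exchange lemma. That lemma is proved once by the Chamber Ansatz of [BZ] and once, more briefly, by computing a join in weak order. To apply it, one replaces the given braid limit by an "infinite exchange". One needs to know that this does not change the limiting parameters, and that every letter is eventually exchanged.

I know of no other proof. The later papers [LT, Wa, GG] concern the combinatorics and geometry of infinite reduced words. For $n=2$, closely related factorizations arise from Stieltjes continued fractions [D].

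### What is new

We prove the following statement directly. Theorem A follows from it in a few lines.

**Theorem B.** *An entire matrix $X\in U$ has at most one factorization $X=YZ$ in which $Y$ is a full product and $Z\in U$ has nonnegative entries.*

When all minors of $Z$ are nonnegative, this follows from [LP2, §7]. The weaker hypothesis on $Z$ appears to be new, but the main contribution is the proof. We show that every nonzero finite combination of the rows of $Y$ eventually has a constant sign, that these signs can be read from $X$, and that they determine $Y$. The only theorem quoted is that disjoint convex sets in a finite-dimensional space can be separated by a hyperplane.

Three ideas are borrowed. Counting sign changes goes back to Descartes and, for matrices, to Schoenberg [S]. The reduction of Theorem A to a statement about $X=YZ$ is in [LP2, §7.5]. Lemma 2 below is an analogue of [LP2, Lemma 7.9], which treats the ratio of two consecutive rows.

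Sections 2 and 3 contain the whole proof of Theorems B and A. Section 4 is a further application.

## 2. Proof of Theorem B

A *vector* is a real row vector $v=(v_0,v_1,\dots)$, extended by zero to negative indices. For $X\in U$, each coordinate of $vX$ is a finite sum, and $(vX)_0=v_0$. The generators act by

$$(v\,e_i(a))_l=\begin{cases}v_l+a\,v_{l-1}&\text{if } l\equiv i+1,\\ v_l&\text{otherwise.}\end{cases}\tag{2}$$

Let $\operatorname{var}_l(v)$ be the number of sign changes in $v_l,v_{l+1},\dots$, with zeros omitted. The basic observation is:

**(V)** *If $a>0$ and $w=v\,e_i(a)$ satisfies $\operatorname{sgn}w_l=\operatorname{sgn}v_l$, then $\operatorname{var}_l(w)\le\operatorname{var}_l(v)$.*

Indeed, each nonzero $w_k$ with $k\ge l$ has the sign of $v_{k'}$ for some $k'\in\{k-1,k\}$ with $k'\ge l$. The map $k\mapsto k'$ is weakly increasing, so it takes an alternating subsequence of $w$ to one of $v$.

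For $l=0$ the hypothesis of (V) always holds. Also, an upper bound on $\operatorname{var}_l$ passes to coordinatewise limits. Let $P_q$ be the space of vectors supported in $\{0,\dots,q\}$. Then, for $p\in P_q$ and any infinite product $Y$,

$$\operatorname{var}_0(pY)\le\operatorname{var}_0(pY_m)\le\operatorname{var}_0(p)\le q.\tag{3}$$

**Lemma 1 (final signs exist).** *Let $Y$ be a full product and $p\ne0$ a finitely supported vector. Then $(pY)_l$ has a fixed nonzero sign $\sigma_Y(p)$ for all large $l$.*

*Proof.* Put $v^m=pY_m$, and let $p_d$ be the first nonzero coordinate of $p$. We claim that, for each $l\ge d$, the number $v^m_l$ has a fixed nonzero sign $\eta_l$ for all large $m$.

This is clear for $l=d$, since $v^m_d=p_d$. Suppose it holds for $l-1$. By (2), the sequence $(\eta_{l-1}v^m_l)_m$ is eventually nondecreasing. By fullness, it increases strictly infinitely often. So it is eventually positive or eventually negative, which proves the claim.

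By (3), the sequence $(\eta_l)$ has finitely many sign changes. Thus $\eta_{l-1}=\eta_l=\sigma$ for all large $l$, with $\sigma$ fixed. For such $l$, the sequence $(\sigma v^m_l)_m$ is eventually positive and nondecreasing. Its limit $\sigma\,(pY)_l$ is therefore positive. ∎

**Lemma 2 (final signs can be read from $X$).** *Let $X=YZ$ be as in Theorem B, and let $p\neq0$ be finitely supported. Then $\sum_l(pX)_l\,t^l$ has sign $\sigma_Y(p)$ for all large $t$.*

*Proof.* Put $g=pY$ and $\varphi_k(t)=\sum_l z_{k,l}t^l$ for $t>0$. Since $I\le Z\le X$, we have $0<\varphi_k(t)<\infty$. Periodicity gives $\varphi_{k+n}(t)=t^n\varphi_k(t)$. Hence

$$\sum_l(pX)_l\,t^l=\sum_{k\ge0}g_k\varphi_k(t)=\sum_{r=0}^{n-1}\varphi_r(t)\sum_{j\ge0}g_{r+jn}\,t^{jn}.$$

The rearrangement is valid because $Y,Z\ge0$ and $YZ$ is entire. In each of the $n$ inner series, all but finitely many coefficients have sign $\sigma_Y(p)$. So each of these series has that sign for large $t$. ∎

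It remains to show that the function $\sigma_Y$ determines $Y$.

**Lemma 3 (a vector with many sign changes).** *Let $Y,Y'$ be full products with $\sigma_Y=\sigma_{Y'}$. For every $q\ge1$ there is $p\in P_q$ with $\operatorname{var}_q(pY)\ge q$ and $\operatorname{var}_q(pY')\ge q$.*

*Proof.* Write $\sigma=\sigma_Y$. We show by induction on $d$ that every $(d+1)$-dimensional subspace $W\subseteq P_q$ contains a nonzero $p$ for which $\operatorname{var}_q(pY)$ and $\operatorname{var}_q(pY')$ are both at least $d$. The case $d=0$ is trivial, and the case $d=q$ is the lemma.

Let $d\ge1$. The subsets of $W\setminus\{0\}$ on which $\sigma=1$ and $\sigma=-1$ are disjoint nonempty convex cones. Separating them gives a nonzero linear functional $f$ on $W$ such that $\sigma(p)=\operatorname{sgn}f(p)$ whenever $f(p)\ne0$.

By induction, choose a nonzero $p\in\ker f$ for which both counts are at least $d-1$. Choose $L\ge q$ such that $pY$ and $pY'$ have sign $\sigma(p)$ in all positions $\ge L$. Now move $p$ slightly within $W$, to the side of $\ker f$ on which $f$ has sign $-\sigma(p)$. The nonzero coordinates of $pY$ and $pY'$ in positions $\le L$ keep their signs, while both final signs are reversed. So both vectors gain a sign change beyond $L$. ∎

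**Lemma 4 (such a vector approximates row $0$ of $Y^{-1}$).** *Let $Y=e_{\mathbf i}(\mathbf a)$, let $q\ge1$, and put $\tau_q=\sum_{m>q}a_m$. If $p\in P_q$ and $\operatorname{var}_q(pY)\ge q$, then $p_0\ne0$ and*
$$|(pY)_l|\le\tau_q^{\,l}\,|p_0|\qquad(1\le l\le q).$$

*Proof.* By (3), $p$ has $q$ sign changes, so $p_0\neq0$. Put $v^m=pY_m$.

The matrix $Y_q^{-1}$ is a product of $q$ bidiagonal matrices, so its row $0$ lies in $P_q$. By adding a multiple of this row to $p$, we can give coordinate $0$ of $pY_q$ either sign without changing the other coordinates. By (3), the result still has at most $q$ sign changes. Therefore
$$\operatorname{var}_1(v^q)\le q-1.$$

Fix $1\le l\le q$. If $\operatorname{sgn}v^m_l$ were constant for $m\ge q$, then (V) would give
$$\operatorname{var}_l(pY)\le\operatorname{var}_l(v^q)\le q-1,$$
contrary to the hypothesis. So the sequence $(v^m_l)_{m\ge q}$ has a term $\le0$ and a term $\ge0$. Each of its terms is then bounded in absolute value by its total variation. By (2),

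$$\sup_{m\ge q}|v^m_l|\le\sum_{m>q}|v^m_l-v^{m-1}_l|\le\tau_q\sup_{m\ge q}|v^m_{l-1}|.$$

Since $v^m_0=p_0$, induction on $l$ finishes the proof. ∎

**Proof of Theorem B.** Let $X=YZ=Y'Z'$ be two such factorizations. Lemma 2 gives $\sigma_Y=\sigma_{Y'}$. For each $q$, take $p^{(q)}$ from Lemma 3. By Lemma 4 we may scale it so that $p^{(q)}_0=1$. The same lemma shows that both $p^{(q)}Y$ and $p^{(q)}Y'$ tend coordinatewise to $\delta=(1,0,0,\dots)$ as $q\to\infty$. Hence

$$\delta\,Y^{-1}=\lim_{q\to\infty}p^{(q)}=\delta\,(Y')^{-1}.$$

So $Y^{-1}$ and $(Y')^{-1}$ have the same row $0$. Shifting all row and column indices by a constant permutes the generators cyclically and preserves the hypotheses, so every row agrees. Thus $Y=Y'$ and $Z=Z'$. ∎

## 3. Proof of Theorem A

Put $X=e_{\mathbf i}(\mathbf a)$ and $Y=e_{\mathbf j}(R_{\mathbf i}^{\mathbf j}(\mathbf a))$. Both are full products, and $X$ is entire.

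For each $m$, finitely many braid moves rewrite $X$ as a product whose first $m$ factors are those of $Y$. Hence $Y_m^{-1}X\ge0$. Letting $m\to\infty$ gives $Z:=Y^{-1}X\ge0$. Theorem B, applied to the factorizations $X\cdot I=Y\cdot Z$, gives $X=Y$. ∎

## 4. Unique factorization

A matrix is *totally nonnegative* (TNN) if all its minors are nonnegative. This property is preserved by products and limits in $U$. A *finite product* means a product of finitely many generators with positive parameters, possibly none.

Let $\Omega$ be the set of products $e_{\mathbf i}(\mathbf a)$ along infinite reduced words. Let $\mathbb L_r$ be the smallest subset of $U$ that contains the $e_i(a)$ with $a\ge0$ and is closed under multiplication and under convergent products $X^{(1)}X^{(2)}\cdots$. Products indexed by ordinals are defined by taking entrywise suprema at limit ordinals.

The next theorem contains [LP2, Theorem 7.12].

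**Theorem C.**

1. *If $X,Y\in\Omega$ and $X=YZ$ with $Z\ge0$, then $Z=I$.*
2. *If $X$ is a full product and $X=AX'$, where $A$ is a finite product and $X'$ is TNN, then $X'\in\Omega$. In particular, every full product lies in $\Omega$.*
3. *Every element of $\mathbb L_r$ can be written uniquely as $\big(\prod_{\beta<\alpha}Y^{(\beta)}\big)F$, where $\alpha$ is a countable ordinal, each $Y^{(\beta)}$ lies in $\Omega$, and $F$ is a finite product.*

Part 1 and the uniqueness in part 3 follow directly from Theorem B. For the existence statements we also use three published facts.

* **Exchange and braid moves** [BB, Theorems 1.5.1 and 3.3.1]. If $i_1\cdots i_m$ is reduced and $i_1\cdots i_{m+1}$ is not, then for some $k\le m$ the words $i_k\cdots i_m$ and $i_{k+1}\cdots i_{m+1}$ are related by braid moves.
* **Loewner–Whitney** [Lo, Wh]. A finite upper unitriangular TNN matrix is a product of finitely many matrices $I+aE_{k,k+1}$ with $a>0$.
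* **Row reduction** [LP1, Lemma 5.3]. Let $Z\in U$ be TNN with infinitely supported rows. Then the limits $\epsilon_k=\lim_{l\to\infty}z_{k,l}/z_{k+1,l}$ exist and are finite. Subtracting $\epsilon_k$ times row $k+1$ from row $k$, simultaneously for all $k$, gives a TNN matrix.

*Proof of 1.* Apply Theorem B to $X\cdot I=YZ$. ∎

*Proof of 2.* We first claim that, whenever $X=AZ$ with $A$ a finite product and $Z$ TNN, the matrix $e_i(-a)Z$ is TNN for some $i$ and some $a>0$.

By Lemma 1, the rows of $Z=A^{-1}X$ are eventually positive. Since $Z\le X$ is entire,
$$\epsilon_0\cdots\epsilon_{n-1}=\lim_{l\to\infty} z_{0,l}/z_{0,l-n}=0.$$
Choose $k$ with $\epsilon_k=0$. Row reduction then says that
$$Z=e_{k+1}(\epsilon_{k+1})\cdots e_{k+n-1}(\epsilon_{k+n-1})\,Z'$$
with $Z'$ TNN. This proves the claim unless every $\epsilon_j$ is zero.

Suppose they are all zero, so that each row of $Z$ is asymptotically negligible compared with the next. Take $N$ larger than the number of factors of $A$. By fullness, some partial product $X_m$ has $c:=(X_m)_{0,N}>0$. Put $T=X_m^{-1}X\ge0$. Then $x_{0,l}\ge c\,T_{N,l}$ for all $l$. But row $0$ of $X=AZ$ is a combination of rows $0,\dots,N-1$ of $Z$, whereas row $N$ of $T=X_m^{-1}AZ$ is a nonzero finite combination of rows $N,N+1,\dots$. Thus $x_{0,l}/T_{N,l}\to0$. This contradiction proves the claim.

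Now factor $X'$ greedily, as in [LP2, §9]. At step $m$, choose a letter $i_m$ given by the claim. Remove the left factor $e_{i_m}(a_m)$, with $a_m$ as large as possible subject to the remainder being TNN. The maximum exists because the admissible values form a closed bounded set. By the claim the process never stops, and $\sum a_m\le|X'|$. We obtain $X'=YZ$ with $Y=e_{\mathbf i}(\mathbf a)$ and $Z\ge0$.

The word $\mathbf i$ is reduced. Otherwise, exchange and braid moves would rewrite the remainder after some step $k$ as $e_{i_k}(b)$ times a TNN matrix, with $b>0$. This would contradict the maximality of $a_k$.

Finally, $AY$ is full, so Theorem B applied to $X\cdot I=(AY)Z$ gives $Z=I$. Hence $X'=Y\in\Omega$. ∎

*Proof of 3.* For existence, we check that matrices of the stated form are closed under multiplication and convergent infinite products. Concatenate the factorizations. By part 2, a finite product standing just before a factor in $\Omega$ can be absorbed into it. What remains at the right end is a finite or infinite product of generators.

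If this last product is full, it lies in $\Omega$ by part 2. If it is infinite but not full, some tail omits a letter. That tail is block diagonal with identical $n\times n$ TNN blocks, so it is a finite product by Loewner–Whitney. This proves existence.

For uniqueness, note that elements of $\mathbb L_r$ are entire by (1). Suppose two factorizations have the same $\Omega$-factors at all indices below $\beta$, and cancel these factors. The remainder is still entire.

* If both factorizations have an $\Omega$-factor of index $\beta$, these factors agree by Theorem B.
* It is impossible that only one does. The remainder would be a finite product that dominates a full product, whose rows have infinite support.
* If neither does, the final factors $F$ agree.

Transfinite induction completes the proof. ∎

## Appendix. The map $R_{\mathbf i}^{\mathbf j}$ is well defined

The statement of Theorem A presupposes that each parameter eventually stabilizes. This is immediate if each position is touched by only finitely many moves. The general case, and the independence of $R_{\mathbf i}^{\mathbf j}$ from the chosen moves, follow from this standard fact:

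*If two products are obtained from the same reduced product by finitely many braid moves, and their first $m$ letters agree, then their first $m$ parameters agree.*

After cancelling a common tail, we have two equal finite products along reduced words for the same element $w$. Identify periodic matrices with $n\times n$ matrices of Laurent series by $X\mapsto\big(\sum_r x_{k,l+rn}t^r\big)_{k,l=1}^n$. Let $B$ be the Iwahori subgroup of $SL_n(\mathbb R((t^{-1})))$ formed by the lower triangular periodic matrices.

For $a\ne0$ we have $e_i(a)\in Bs_iB$. By the Bruhat decomposition [AB, Chapter 6], a positive product along a reduced word for $w$ therefore lies in $BwB$, and these double cosets are disjoint. Suppose our two products begin with $e_i(a)$ and $e_i(a')$, where $a>a'$. Multiplying by $e_i(-a')$ gives an element of $BwB\cap Bs_iwB$, which is impossible. So the first parameters agree. Cancel the first factor and repeat.
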